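\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Nw}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\title[V-states for the lake equation: a short proof]{A short proof of the existence of uniformly rotating vortices for the lake equation}
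\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hmidi, Houamed, Roulley and Zerguine showed that, in a lake of radial depth, rotating vortex patches with a sufficiently large symmetry bifurcate from discs and annuli. We give a short, self-contained proof of both results. The bifurcation is carried out among merely continuous curves, where the regularity of the functional follows from dominated convergence. The spectrum is ordered by a one-dimensional variational principle. The proof also gives more: Lipschitz depths are allowed, every symmetry $m\geq1$ occurs for the disc, and the threshold for the annulus is explicit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The problem and its background}
The horizontal velocity $v$ of an ideal fluid in a shallow basin of depth $b:\R^2\to(0,\infty)$ is modeled by the lake equations
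\[
\partial_tv+v\cdot\nabla v+\nabla p=0,\qquad \div(bv)=0 .
\]
With $\omega=\curl v$ and $\nabla^\perp=(-\partial_{x_2},\partial_{x_1})$, they take the form
\begin{equation}\label{lake}
\partial_t\omega+\div(\omega v)=0,\qquad bv=-\nabla^\perp\psi,\qquad L\psi:=-\div\Big(\frac{\nabla\psi}{b}\Big)=\omega ,
\end{equation}
where $\nabla\psi\to0$ at infinity. Thus $\omega/b$ is transported by the flow. We identify $\R^2$ with $\mathbb C$, and call a bounded domain $D$ a \emph{V-state} with angular velocity $\Omega$ if $\omega(t)=b\one_{e^{\ii\Omega t}D}$ is a weak solution of \eqref{lake}. For radial $b$, centered discs and annuli are V-states for every $\Omega$. The question is whether non-radial ones branch off from them.

For $b\equiv1$, that is, for the Euler equations, such branches were computed by Deem and Zabusky \cite{DZ78}. They were constructed near the disc by Burbea \cite{B82} and by Hmidi, Mateu and Verdera \cite{HMV13}, and near the annulus by de la Hoz, Hmidi, Mateu and Verdera \cite{HHMV16}. Hmidi, Xue and Xue \cite{HXX23,HXX25} later treated a large class of active scalar equations; see also the monograph \cite{H26}. Their kernels are convolution kernels up to a remainder with several derivatives, which is not the case for \eqref{lake}. Helical flows, which also involve an operator with variable coefficients, are studied in \cite{CFLQ24}.

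The lake equation was handled by Hmidi, Houamed, Roulley and Zerguine \cite{HHRZ}, and we know of no other proof of their theorems. Our purpose is to give a much simpler one.

\subsection{Main results}

\subsubsection*{Conditions on $b$}
Throughout, we assume that
\begin{equation}\label{Hb}\tag{Hb}
b \text{ is Lipschitz, positive, radial, and equal to a constant $b_\infty$ outside some disc},
\end{equation}
and we write $b(x)=b(|x|)$. These are the hypotheses of \cite{HHRZ}, with $C^2$ weakened to Lipschitz. Let $K_b$ be the Green kernel of $L$, constructed in Proposition \ref{prop:kernel}. For $r,\rho>0$ and $n\geq1$, set
\begin{equation}\label{def:Lambda}
\Lambda_n(r,\rho):=\int_0^{2\pi}K_b(r,\rho e^{\ii\eta})\cos(n\eta)\,d\eta .
\end{equation}

By a \emph{curve of $m$-fold V-states bifurcating at $\Omega_*$} from a disc or an annulus with radii $a_j$, we mean V-states $D(s)$, $|s|<s_0$, with the following properties. Their angular velocity $\Omega(s)$ is continuous and $\Omega(0)=\Omega_*$. They are bounded by polar graphs $\theta\mapsto R_j(s,\theta)e^{\ii\theta}$, where $R_j(s,\cdot)$ is even, $\frac{2\pi}m$-periodic, and depends continuously on $s$ in $C^{1+\alpha}(\T)$ for every $\alpha\in(0,1)$. Finally, uniformly in $\theta$,
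\begin{equation}\label{expansion}
R_j(s,\theta)=a_j+s\,c_j\cos(m\theta)+o(s),
\end{equation}
with constants $c_j$ that are not all zero. In particular, $D(s)$ is not radial for small $s\neq0$.

The first result contains \cite[Theorem 1.1]{HHRZ}, where $m$ has to exceed a constant $M(a,b)$.

\begin{thm}\label{thm:1}
Assume \eqref{Hb} and let $a>0$. For every integer $m\geq1$, a curve of $m$-fold simply-connected V-states of \eqref{lake} bifurcates from the disc $\{|x|<a\}$ at
\[
\Omega_m=\frac1{a^2}\int_0^a\tau b(\tau)\,d\tau-\Lambda_m(a,a).
\]
\end{thm}

The second result contains \cite[Theorem 1.2]{HHRZ}.

\begin{thm}\label{thm:2}
Assume \eqref{Hb}, let $0<a_2<a_1$, and set
\begin{equation}\label{def:Q}
Q:=\frac1{a_1^2}\int_{a_2}^{a_1}\tau b(\tau)\,d\tau .
\end{equation}
Let $m\geq1$ be an integer such that
\begin{equation}\label{cond}
\Lambda_m(a_1,a_1)+\Lambda_m(a_2,a_2)+2|\Lambda_m(a_1,a_2)|<Q .
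\end{equation}
This holds whenever $m>N(a_1,a_2,b):=2\norm{b}_{L^\infty}/Q$. Then two curves of $m$-fold doubly-connected V-states of \eqref{lake} bifurcate from the annulus $\{a_2<|x|<a_1\}$, at the two distinct angular velocities
\[
\Omega_m^\pm=\frac{Q+\Lambda_m(a_2,a_2)-\Lambda_m(a_1,a_1)}2
\pm\frac12\sqrt{\big(Q-\Lambda_m(a_1,a_1)-\Lambda_m(a_2,a_2)\big)^2-4\Lambda_m^2(a_1,a_2)} .
\]
\end{thm}

\begin{rem}
For $b\equiv1$ one has $\Lambda_n(r,\rho)=\frac1{2n}\min\{r/\rho,\rho/r\}^n$. Then $\Omega_m=\frac{m-1}{2m}$, and the curve with $m=1$ consists of translates of the disc. Moreover, \eqref{cond} becomes $1+q^m<\frac m2(1-q^2)$ with $q=a_2/a_1$, which is exactly the condition of \cite{HHMV16}.
\end{rem}

\subsection{Difficulties and roadmap of the proofs}
Like \cite{HHRZ}, we apply the Crandall--Rabinowitz theorem. Two steps are long in that paper. One is the differentiability of the contour functional from $C^{1+\alpha}$ to $C^\alpha$. It requires two decompositions of the stream function and a series of estimates on singular kernels. The other is the simplicity of the spectrum, which is deduced from an asymptotic expansion of $\Lambda_n$. We avoid both.

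\begin{itemize}
\item We ask that the stream function of the rotating frame be constant on each boundary curve, and we do not differentiate this condition along the curve. The equation then has order zero and can be solved in $C(\T)$. Pointwise, all we need to know about $K_b$ is that it is continuous off the diagonal and at most logarithmic on it. The solutions are non-degenerate level curves of a $C^{1+\alpha}$ function, so their regularity is automatic.
\item The function $\Lambda_n$ is the reproducing kernel of an energy on the half-line which increases with $n$. Hence the matrices $(\Lambda_n(a_i,a_j))_{i,j}$ decrease as quadratic forms. With a suitable choice of signs, the linearized operator is a symmetric matrix on each Fourier mode. If it is non-positive on the mode $m$, it is negative definite on all higher modes. This treats the disc and the annulus at once.
\end{itemize}

The individual ideas have precedents. The level-set form of the V-state equation is classical; see for instance \cite{HMW20}. Finding an interface as a continuous graph that solves an integral equation is a known device for elliptic problems with a Heaviside nonlinearity \cite{AF82,BB10}. Splittings of the lake kernel into a logarithm and a better remainder appear in \cite{DS20,HHRZ}; we obtain ours by Levi's parametrix method. The monotonicity is an instance of Rayleigh's principle. For convolution kernels, monotonicity in $n$ was proved in \cite{HXX23} by a different, ODE comparison argument.

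No statement of \cite{HHRZ} is used. Apart from textbook functional analysis, we rely only on the $W^{2,p}$ estimate for the Laplacian and on Theorem \ref{thm:CR}.

\section{On the elliptic problem for the stream function}

\subsection{Kernel and integral representation}
Let $\Nw(x):=-\frac1{2\pi}\log|x|$, and let $\B$ be any centered open disc containing the support of $\nabla b$. Functions on $\B$ are extended by zero. Recall from \cite[Lemma 7.12 and Theorem 9.9]{GT} that, for $1<p<\infty$,
\begin{equation}\label{CZ}
\sigma\mapsto\Nw*\sigma\ \text{ is continuous from } L^p(\B)\text{ to }W^{2,p}_\loc(\R^2),\qquad -\Delta(\Nw*\sigma)=\sigma .
\end{equation}
The space $W^{2,p}_\loc(\R^2)$ embeds in $C^0\cap H^1_\loc$, and in $C^{1+\alpha}_\loc$ with $\alpha=1-\frac2p$ if $p>2$. As $|x|\to\infty$,
\begin{equation}\label{far}
\Nw*\sigma=\Big(\int\sigma\Big)\Nw+O(|x|^{-1}),\qquad \nabla\Nw*\sigma=\Big(\int\sigma\Big)\nabla\Nw+O(|x|^{-2}).
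\end{equation}

Let $w\in W^{1,1}_\loc$ and let $\mu$ be a finite measure with compact support. Lipschitz test functions $\varphi$ are admissible in the equation $Lw=\mu$. Replacing $\varphi$ by $b\varphi$, we see that
\begin{equation}\label{nondiv}
Lw=\mu\quad\Longleftrightarrow\quad-\Delta w+\nabla\log b\cdot\nabla w=b\mu .
\end{equation}
Such a $w$ is harmonic near infinity, and the divergence theorem gives, for large $R$,
\begin{equation}\label{flux}
-\int_{|x|=R}\partial_rw=b_\infty\,\mu(\R^2).
\end{equation}

\begin{lem}\label{lem:liouville}
Let $w\in W^{1,p}_\loc(\R^2)$ for some $p\in(1,\infty)$. If $Lw=0$ and $w(x)=o(|x|)$ at infinity, then $w$ is constant.
\end{lem}

\begin{proof}
By \eqref{nondiv}, $-\Delta w=\sigma:=-\nabla\log b\cdot\nabla w\in L^p(\B)$. The function $w-\Nw*\sigma$ is harmonic and $o(|x|)$, so it is a constant, which we may take to be zero. Then $w\in H^1_\loc$, and $\int\sigma=0$ by \eqref{far} and \eqref{flux}. Testing the equation against $w$ and using \eqref{far} again, we get
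\[
\int_{|x|<R}\frac{|\nabla w|^2}{b}=\frac1{b_\infty}\int_{|x|=R}w\,\partial_rw=O(R^{-2}).
\]
Hence $\nabla w=0$.
\end{proof}

\begin{prop}\label{prop:kernel}
For each $y\in\R^2$ there is a unique $K_b(\cdot,y)\in W^{1,3/2}_\loc(\R^2)$ such that
\begin{equation}\label{green}
LK_b(\cdot,y)=\delta_y,\qquad \lim_{|x|\to\infty}\big(K_b(x,y)-b_\infty\Nw(x)\big)=0 .
\end{equation}
It depends continuously on $y$ in that space, and the limit is locally uniform in $y$. Moreover:
\begin{enumerate}
\item $K_b(Ox,Oy)=K_b(x,y)$ for every orthogonal matrix $O$.
\item $K_b$ is continuous off the diagonal and, for $r,\rho$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{logbound}
|K_b(r,\rho e^{\ii\eta})|\leq C\big(1+\big|\log|\sin\tfrac\eta2|\big|\big).
\end{equation}
\item If $2<p<\infty$ and $f\in L^p(\B)$, then $\psi:=\int K_b(\cdot,y)f(y)\,dy$ solves $L\psi=f$, its gradient tends to zero at infinity, and $\norm{\psi}_{C^{1+\alpha}(\overline\B)}\leq C_p\norm f_{L^p}$ for $\alpha=1-\frac2p$.
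\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{CZ} and Rellich's theorem, the operator $T\sigma:=\nabla\log b\cdot\nabla\Nw*\sigma$ is compact on $L^p(\B)$ for $1<p<\infty$. By \eqref{nondiv},
\[
L(\Nw*\sigma)=b^{-1}(\id+T)\sigma .
\]
If $(\id+T)\sigma=0$, then $\Nw*\sigma$ is constant by Lemma \ref{lem:liouville}, so $\sigma=0$. By the Fredholm alternative, $\id+T$ is invertible on every $L^p(\B)$. The inverses are consistent, since these spaces are nested.

Translations are continuous in $L^{3/2}_\loc$, so $g_y:=\nabla\log b\cdot\nabla\Nw(\cdot-y)$ depends continuously on $y$ in $L^{3/2}(\B)$. Define
\begin{equation}\label{formula}
K_b(\cdot,y):=b(y)\Big(\Nw(\cdot-y)-\Nw*(\id+T)^{-1}g_y\Big).
\end{equation}
This is a continuous function of $y$ with values in $W^{1,3/2}_\loc$, and $LK_b(\cdot,y)=\delta_y$ by \eqref{nondiv}. By \eqref{far}, $K_b(x,y)=c(y)\Nw(x)+O(|x|^{-1})$ locally uniformly in $y$, with the corresponding expansion of the gradient. Then \eqref{flux} gives $c(y)=b_\infty$, which proves \eqref{green}. Uniqueness follows from Lemma \ref{lem:liouville}. It shows that $K_b$ does not depend on $\B$, and it implies (1), because $b$ is radial.

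By \eqref{CZ}, the last term of \eqref{formula} is jointly continuous in $(x,y)$. Since
\[
2\sqrt{r\rho}\,|\sin\tfrac\eta2|\leq|r-\rho e^{\ii\eta}|\leq r+\rho,
\]
this proves (2). Finally, we integrate \eqref{formula} against $f$ and use $\int b(y)f(y)g_y\,dy=T(bf)$ to get
\[
\psi=\Nw*\big(bf-(\id+T)^{-1}T(bf)\big)=\Nw*(\id+T)^{-1}(bf).
\]
Now (3) follows from \eqref{CZ} and \eqref{far}.
\end{proof}

\begin{rem}
By Lemma \ref{lem:liouville}, the function in (3) is the stream function of $f$, which is unique up to a constant. The kernel of \cite{HHRZ} also satisfies \eqref{green}, except that the limit is a constant independent of $y$. By the same lemma it differs from ours by that constant, so the numbers $\Lambda_n$ are the same.
\end{rem}

\subsection{Fourier coefficients of the kernel}
For symmetric matrices, $A<A'$ means that $A'-A$ is positive definite.

\begin{prop}\label{prop:mono}
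Let $a_1,\dots,a_d>0$ be distinct. For every $n\geq1$, the matrix $\bL_n:=(\Lambda_n(a_i,a_j))_{i,j}$ is symmetric, and
\[
0<\bL_{n+1}<\bL_n,\qquad |\Lambda_n(a_i,a_j)|\leq\frac{\norm b_{L^\infty}}{2n}.
\]
\end{prop}

\begin{proof}
Let $H$ be the space of functions $u$ on $(0,\infty)$ such that $u\circ\exp\in H^1(\R)$. Its elements are continuous and tend to zero at $0$ and at $\infty$. Since $b$ and $1/b$ are bounded, $H$ is a Hilbert space for each of the inner products
\[
E_n(u,\tilde u):=\int_0^\infty\Big(u'\tilde u'+\frac{n^2}{r^2}u\tilde u\Big)\frac{r\,dr}{b(r)} .
\]
For $\rho>0$ and $u\in H$,
\begin{equation}\label{trace}
u(\rho)^2\leq\int_0^\infty|uu'|\,dr\leq\frac{\norm b_{L^\infty}}{2n}E_n(u,u).
\end{equation}
So there is $u_\rho\in H$ such that $E_n(u_\rho,u)=u(\rho)$ for all $u\in H$. We claim that
\begin{equation}\label{gram}
\Lambda_n(r,\rho)=u_\rho(r)=E_n(u_r,u_\rho).
\end{equation}

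The function $w(re^{\ii\theta}):=u_\rho(r)\cos(n\theta)$ is bounded and has a square integrable gradient, so it lies in $H^1_\loc(\R^2)$. It tends to zero at infinity. Given $\varphi\in C_c^\infty(\R^2)$, put $\varphi_n(r):=\int_0^{2\pi}\varphi(re^{\ii\theta})\cos(n\theta)\,d\theta$. Then $\varphi_n(0)=0$, so $\varphi_n\in H$, and polar coordinates give
\[
\int_{\R^2}\frac{\nabla w\cdot\nabla\varphi}b=E_n(u_\rho,\varphi_n)=\int_0^{2\pi}\varphi(\rho e^{\ii\eta})\cos(n\eta)\,d\eta .
\]
By Proposition \ref{prop:kernel}, the function
\[
W(x):=\int_0^{2\pi}K_b(x,\rho e^{\ii\eta})\cos(n\eta)\,d\eta
\]
lies in $W^{1,3/2}_\loc$ and solves the same equation. It also tends to zero at infinity, because $\cos(n\eta)$ has mean zero. Hence $W=w$ almost everywhere, by Lemma \ref{lem:liouville}. The invariance of $K_b$ gives $W(re^{\ii\theta})=\Lambda_n(r,\rho)\cos(n\theta)$, and $\Lambda_n$ is continuous by \eqref{logbound} and dominated convergence. This proves \eqref{gram}.

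Thus $\bL_n$ is a Gram matrix, and the bound on its entries follows from \eqref{trace}. For $\xi\in\R^d\setminus\{0\}$, the number $\xi\cdot\bL_n\xi$ is the squared norm of the non-zero linear form $u\mapsto\sum_i\xi_iu(a_i)$:
\[
\xi\cdot\bL_n\xi=\max_{u\in H\setminus\{0\}}\frac{\big(\sum_i\xi_iu(a_i)\big)^2}{E_n(u,u)}>0 .
\]
Since $E_n(u,u)<E_{n+1}(u,u)$ for $u\neq0$, testing with a maximizer for $n+1$ gives $\xi\cdot\bL_{n+1}\xi<\xi\cdot\bL_n\xi$.
\end{proof}

\section{Time-periodic solutions near a radial patch}

We treat the two geometries together. Let $d\in\{1,2\}$ be the number of boundary curves; the indices $i,j$ run from $1$ to $d$. For the disc we put $a_1=a$ and $a_2=0$, so that \eqref{def:Q} defines $Q$ in both cases. We set $\epsilon_1=1$, $\epsilon_2=-1$, $J:=\diag(\epsilon_j)_{j\leq d}$ and $\T:=\R/2\pi\mathbb Z$.

\subsection{Contour dynamics}
Let $V(r):=\int_0^r\tau b(\tau)\,d\tau$. Near the $j$-th circle we use the coordinates
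\[
z_j(\tau,\theta):=V^{-1}\big(V(a_j)+\epsilon_j\tau\big)e^{\ii\theta},\qquad|\tau|\leq\varepsilon,\quad\theta\in\T .
\]
Here $\varepsilon>0$ is so small that these annuli are disjoint and avoid the origin, and we choose $\B$ to contain them. The maps $z_j$ have Lipschitz derivatives. In these coordinates $b\,dx=d\tau\,d\theta$, and $\tau$ increases as one leaves the patch.

For $h\in C(\T;\R^d)$ with $\norm h_\infty<\varepsilon$, let $D_h$ be the domain bounded by the curves $\theta\mapsto z_j(h_j(\theta),\theta)$. Its stream function is
\begin{equation}\label{psih}
\psi_h(x):=\int_{D_h}K_b(x,y)b(y)\,dy=\psi_0(x)+\sum_j\int_0^{2\pi}\!\!\int_0^{h_j(\eta)}K_b\big(x,z_j(\nu,\eta)\big)\,d\nu\,d\eta .
\end{equation}
We have $\norm{\one_{D_h}-\one_{D_{\tilde h}}}_{L^p}\leq C\|h-\tilde h\|_\infty^{1/p}$. Therefore, by Proposition \ref{prop:kernel}(3), for every $\alpha\in(0,1)$,
\begin{equation}\label{psicont}
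h\mapsto\psi_h\in C^{1+\alpha}(\overline\B)\quad\text{is bounded, and continuous for the norm }\norm{\cdot}_\infty .
\end{equation}

\begin{lem}\label{lem:contour}
If $h$ is $C^1$ and $\Psi:=\psi_h+\Omega V(|\cdot|)$ is constant on each component of $\partial D_h$, then $D_h$ is a V-state with angular velocity $\Omega$.
\end{lem}

\begin{proof}
Let $v=-b^{-1}\nabla^\perp\psi_h$. Since $\nabla V(|x|)=b(x)x$, we have $b(v-\Omega x^\perp)=-\nabla^\perp\Psi$. By rotation invariance, the rotating patch solves \eqref{lake} if and only if $\div\big(b\one_{D_h}(v-\Omega x^\perp)\big)=0$. This holds because, for every test function $\varphi$, Stokes' formula gives
\[
\int_{D_h}\nabla^\perp\Psi\cdot\nabla\varphi=\int_{\partial D_h}\Psi\,d\varphi=0 .\qedhere
\]
\end{proof}

Let $X_m$ be the space of even, $\frac{2\pi}m$-periodic functions in $C(\T;\R^d)$ with mean zero, equipped with the uniform norm. Let $U:=\{h\in X_m:\norm h_\infty<\varepsilon\}$, and let $\Pi$ be the operator that subtracts from a function of $\theta$ its mean. We define $\F=(\F_i)_{i\leq d}$ by
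\begin{equation}\label{def:F}
\F_i(\Omega,h):=\epsilon_i\Omega h_i+\Pi\Big[\theta\mapsto\psi_h\big(z_i(h_i(\theta),\theta)\big)\Big].
\end{equation}
Then $\F(\Omega,h)=0$ says exactly that $\Psi$ is constant on each boundary curve. By Proposition \ref{prop:kernel}(1), $\psi_h$ has all the symmetries of $D_h$. Hence $\F$ maps $\R\times U$ into $X_m$, and $\F(\Omega,0)=0$ for all $\Omega$.

\subsection{Regularity analysis}
Put
\[
k_{ij}(\tau,\nu,\eta):=K_b\big(z_i(\tau,0),z_j(\nu,\eta)\big),
\]
so that $K_b(z_i(\tau,\theta),z_j(\nu,\eta))=k_{ij}(\tau,\nu,\eta-\theta)$. Define also the diagonal matrix
\[
M_\infty(\Omega):=\Omega-Q\quad\text{if }d=1,\qquad M_\infty(\Omega):=\diag(\Omega-Q,-\Omega)\quad\text{if }d=2 .
\]

\begin{prop}\label{prop:C1}
The map $\F:\R\times U\to X_m$ is $C^1$, and $\partial_\Omega d_h\F=J$. Moreover,
\begin{equation}\label{lin}
d_h\F(\Omega,0)=M_\infty(\Omega)+\mathcal K,\qquad(\mathcal Kh)_i(\theta):=\sum_j\int_0^{2\pi}k_{ij}(0,0,\eta-\theta)h_j(\eta)\,d\eta .
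\end{equation}
\end{prop}

\begin{proof}
We separate the two occurrences of $h$ in \eqref{def:F}. For $g\in C(\T)$ and $h\in C(\T;\R^d)$ of norm less than $\varepsilon$, let
\[
\Phi_i(g,h)(\theta):=\psi_h\big(z_i(g(\theta),\theta)\big).
\]
Since $\F_i(\Omega,h)=\epsilon_i\Omega h_i+\Pi\Phi_i(h_i,h)$, it is enough to show that $\Phi_i$, with values in $C(\T)$, has continuous partial derivatives.

The function $\psi_h\circ z_i$ is $C^1$. By the mean value theorem, $d_g\Phi_i(g,h)$ is the multiplication by $\partial_\tau(\psi_h\circ z_i)(g(\theta),\theta)$. By \eqref{psicont}, this multiplier depends continuously on $(g,h)$ in the uniform norm.

For the other variable, consider
\[
\varpi(\delta):=\sum_j\int_0^{2\pi}\sup_{|\tau-\tau'|,\,|\nu-\nu'|\leq\delta}\big|k_{ij}(\tau,\nu,\eta)-k_{ij}(\tau',\nu',\eta)\big|\,d\eta,
\]
where $\tau,\tau',\nu,\nu'\in[-\varepsilon,\varepsilon]$. For each $\eta\in(0,2\pi)$ the integrand tends to zero with $\delta$, and it is dominated thanks to \eqref{logbound}. So $\varpi(\delta)\to0$ as $\delta\to0$. Set
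\[
S_i(g,h)[\dot h](\theta):=\sum_j\int_0^{2\pi}k_{ij}\big(g(\theta),h_j(\eta),\eta-\theta\big)\dot h_j(\eta)\,d\eta .
\]
This operator is bounded for the uniform norm by \eqref{logbound}. From \eqref{psih} and the definition of $\varpi$,
\begin{align*}
\big\|\Phi_i(g,h+\dot h)-\Phi_i(g,h)-S_i(g,h)[\dot h]\big\|_\infty&\leq\varpi\big(\|\dot h\|_\infty\big)\|\dot h\|_\infty,\\
\big\|S_i(g,h)[\dot h]-S_i(\tilde g,\tilde h)[\dot h]\big\|_\infty&\leq\varpi\big(\|g-\tilde g\|_\infty+\|h-\tilde h\|_\infty\big)\|\dot h\|_\infty .
\end{align*}
The first line shows that $S_i(g,h)[\dot h]$ is a uniform limit of continuous difference quotients, and that $d_h\Phi_i=S_i$. The second shows that this derivative is continuous in operator norm.

It remains to evaluate the multiplier at $g=0$, $h=0$. The function $\psi_0$ is radial, and integrating $L\psi_0=b\one_{D_0}$ over $\{|x|<a_i\}$ gives $-a_i\psi_0'(a_i)/b(a_i)=V(a_i)-V(a_2)$. Hence
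\begin{equation}\label{slope}
\partial_\tau(\psi_0\circ z_i)(0,\theta)=\frac{\epsilon_i\psi_0'(a_i)}{a_ib(a_i)}=
\begin{cases}-Q,&i=1,\\0,&i=2.\end{cases}
\end{equation}
This proves \eqref{lin}. The projection $\Pi$ can be dropped there, since both terms preserve the mean zero condition.
\end{proof}

The smoothness that we did not impose is now recovered from the equation.

\begin{lem}\label{lem:boundary}
Suppose that $M_\infty(\Omega_*)$ is invertible. Then $(\Omega_*,0)$ has a neighborhood in $\R\times U$ in which every zero $(\Omega,h)$ of $\F$ satisfies $\norm h_{C^{1+\alpha}}\leq C_\alpha$ for all $\alpha\in(0,1)$.
\end{lem}

\begin{proof}
Fix a zero $(\Omega,h)$ and let $G_i(\tau,\theta):=\epsilon_i\Omega\tau+\psi_h(z_i(\tau,\theta))$. By \eqref{psicont}, $G_i$ is bounded in $C^{1+\alpha}$, uniformly for bounded $\Omega$. When $(\Omega,h,\tau)=(\Omega_*,0,0)$, formula \eqref{slope} shows that $\partial_\tau G_i$ is the $i$-th diagonal entry of $M_\infty(\Omega_*)$. So, by \eqref{psicont}, $|\partial_\tau G_i|\geq c>0$ for $(\Omega,h,\tau)$ near this point. The graph of the continuous function $h_i$ lies in a level set of $G_i$. By the implicit function theorem, $h_i$ is $C^1$ and
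\[
h_i'(\theta)=-\frac{\partial_\theta G_i}{\partial_\tau G_i}\big(h_i(\theta),\theta\big).
\]
This identity bounds $h_i$ first in $C^1$, and then in $C^{1+\alpha}$.
\end{proof}

\subsection{Spectral analysis}
The kernels $k_{ij}(0,0,\cdot)$ are even and integrable. By \eqref{def:Lambda} and \eqref{lin}, the operator $d_h\F(\Omega,0)$ multiplies the $n$-th cosine coefficient of $h$, a vector of $\R^d$, by the symmetric matrix
\[
M_n(\Omega):=M_\infty(\Omega)+\bL_n .
\]
The next proposition reduces the bifurcation to a condition on the single matrix $M_m$.

\begin{prop}\label{prop:criterion}
Let $m\geq1$ and $\Omega_*\in\R$. Suppose that $M_m(\Omega_*)$ is negative semidefinite, and that its kernel is spanned by a vector $\xi$ with $\xi\cdot J\xi\neq0$. Then a curve of $m$-fold V-states bifurcates from $D_0$ at $\Omega_*$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:mono},
\begin{equation}\label{order}
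M_\infty(\Omega_*)<M_n(\Omega_*)<M_m(\Omega_*)\leq0\qquad\text{for all }n>m .
\end{equation}
In particular, $M_\infty(\Omega_*)$ is invertible. The operator $\mathcal K$ is compact: approximating its kernels in $L^1(\T)$ by trigonometric polynomials approximates it in norm by operators of finite rank. Hence $\mathcal A:=d_h\F(\Omega_*,0)$ is a Fredholm operator of index zero on $X_m$.

Elements of $X_m$ contain only the modes $m,2m,\dots$. By \eqref{order}, the kernel of $\mathcal A$ is therefore spanned by $\xi\cos(m\theta)$, and its range is closed and of codimension one. As $M_m(\Omega_*)$ is symmetric, the $m$-th coefficient of every element of the range is orthogonal to $\xi$. So $J\xi\cos(m\theta)$ is not in the range, which is the transversality condition.

By Proposition \ref{prop:C1} and Theorem \ref{thm:CR}, there is a continuous curve $(\Omega(s),h(s))$ of zeros of $\F$ with $\Omega(0)=\Omega_*$ and $h(s)=s\,\xi\cos(m\theta)+o(s)$ in $X_m$. For small $s$, the domains $D_{h(s)}$ are V-states by Lemmas \ref{lem:boundary} and \ref{lem:contour}. Their radii $R_j=V^{-1}(V(a_j)+\epsilon_jh_j)$ satisfy \eqref{expansion} with $c_j=\epsilon_j\xi_j/(a_jb(a_j))$. They are continuous in $s$ for the uniform norm, and bounded in $C^{1+\alpha}$ for every $\alpha<1$. By interpolation, they are continuous in each of these spaces.
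\end{proof}

\section{Simply and doubly-connected time-periodic solutions}

\subsection{Proof of Theorem \ref{thm:1}}
Here $d=1$, $J=1$ and $M_m(\Omega)=\Omega-\Omega_m$. Proposition \ref{prop:criterion} applies with $\Omega_*=\Omega_m$ and $\xi=1$, for every $m\geq1$.\qed

\subsection{Proof of Theorem \ref{thm:2}}
By Proposition \ref{prop:mono}, the left-hand side of \eqref{cond} is at most $2\norm b_{L^\infty}/m$. So \eqref{cond} holds for $m>N(a_1,a_2,b)$.

Now assume \eqref{cond}, and write
\[
\lambda_{ij}:=\Lambda_m(a_i,a_j),\qquad\kappa:=Q-\lambda_{11}-\lambda_{22}>2|\lambda_{12}|,\qquad\Delta:=\kappa^2-4\lambda_{12}^2>0 .
\]
Then $\Omega_m^+\neq\Omega_m^-$ are real, and
\[
M_m(\Omega_m^\pm)=
\begin{pmatrix}\Omega_m^\pm-Q+\lambda_{11}&\lambda_{12}\\ \lambda_{12}&\lambda_{22}-\Omega_m^\pm\end{pmatrix}
=\begin{pmatrix}\frac12(-\kappa\pm\sqrt\Delta)&\lambda_{12}\\ \lambda_{12}&\frac12(-\kappa\mp\sqrt\Delta)\end{pmatrix}.
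\]
This matrix has determinant $0$ and trace $-\kappa<0$. So it is negative semidefinite, and its kernel is spanned by a vector $\xi\neq0$. If $\xi\cdot J\xi=\xi_1^2-\xi_2^2$ vanished, we could normalize $|\xi_1|=|\xi_2|=1$ and obtain
\[
0=\xi\cdot M_m(\Omega_m^\pm)\xi\leq-\kappa+2|\lambda_{12}|<0,
\]
a contradiction. Proposition \ref{prop:criterion} thus applies at both $\Omega_m^+$ and $\Omega_m^-$.\qed

\appendix
\section{The Crandall--Rabinowitz theorem}
We use the existence part of \cite[Theorem 1.7]{CR71}.

\begin{thm}\label{thm:CR}
Let $X,Y$ be Banach spaces, $U$ a neighborhood of $0$ in $X$, and $\Omega_*\in\R$. Let $F:\R\times U\to Y$ satisfy the following conditions.
\begin{enumerate}
\item $F(\Omega,0)=0$ for all $\Omega$.
\item The derivatives $\partial_\Omega F$, $d_hF$ and $\partial_\Omega d_hF$ exist and are continuous.
\item The kernel of $d_hF(\Omega_*,0)$ is spanned by some $h_*\neq0$, and its range is closed and has codimension one.
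\item $\partial_\Omega d_hF(\Omega_*,0)[h_*]$ does not belong to this range.
\end{enumerate}
Then there are $s_0>0$ and continuous maps $\Omega:(-s_0,s_0)\to\R$ and $\phi:(-s_0,s_0)\to X$ such that $\Omega(0)=\Omega_*$, $\phi(0)=0$ and
\[
F\big(\Omega(s),sh_*+s\phi(s)\big)=0\qquad\text{for }|s|<s_0 .
\]
\end{thm}

\end{document}
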